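\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\newcommand{\WFtwo}{{}^2\mathrm{WF}}

\title[Second microlocal propagation and its converse]{Second microlocal
propagation without integrability or loss, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
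\begin{abstract}
We prove a secondary propagation theorem for the second wavefront set of a
semiclassical quasimode on any compact invariant Lagrangian on which the
Hamilton flow is isometric. The Hamiltonian need not be integrable, the
subprincipal symbol may be any real function, and no power of $h$ is lost.
When the subprincipal symbol is cohomologous to a constant we obtain
invariance under a single averaged flow. This extends a theorem of Vasy and
Wunsch to every order for which the wavefront set is defined.

For nondegenerate tori of integrable systems we prove two converses.
Invariance under the Vasy--Wunsch flow fails whenever the flow average of the
subprincipal symbol is nonconstant. Moreover, for each principal symbol there
is one operator, with subprincipal symbol vanishing on the torus, for which
every closed invariant subset of the characteristic set is the second
wavefront set of a quasimode.
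\end{abstract}

\maketitle

\section{Introduction}
\subsection{Secondary propagation on a Lagrangian}
By a \emph{quasimode} of a semiclassical operator $P$ we mean a family
$u=u_h$, bounded in $L^2$, with
$$(P-h\lambda)u=O(h^\infty).$$
Here $\lambda=\lambda(h)$ is real and bounded, and $h$ may run through a
sequence. Given a Lagrangian $\lag$ in the characteristic set, one may ask
where, and in which directions, $u$ fails to be a Lagrangian distribution.
The answer is recorded by the second wavefront sets $\WFtwo^{k,l}(u)$, which
Vasy and Wunsch \cite{VW} introduced following Bony \cite{Bony}. We consider
only the part of these sets in the spherical normal bundle
$SN(\lag)\cong S^*\lag$. When $\lag$ is a zero section, they measure the
failure of $h^{-l}u$ to be bounded in $H^{k-l}$ at frequencies
$1\ll|\xi|\ll h^{-1}$. For $u$ bounded in $L^2$ they are defined for
$l\le0$.

The Hamilton vector field lifts to a field $\sH_1$ on $SN(\lag)$, whose flow
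preserves the second wavefront set of a quasimode. The main result of
\cite{VW}, Theorem~5.1 there, is invariance under a second field $\sH_2$,
built from the Hessian of the principal symbol. It has three restrictions:
the system is completely integrable near the torus $\lag$, the subprincipal
symbol is constant on $\lag$, and $l\le-1/2$. The last is the source of the
loss of $h^{-\ep}$ in the applications \cite{VWe}.

In the first part of this paper we remove all three. We ask only that the
flow on the compact manifold $\lag$ preserve some Riemannian metric, with no
arithmetic or nondegeneracy condition. Let $\ang{p_2}$ be the flow average of
the transverse quadratic part of the principal symbol, and $\ang q$ that of
the subprincipal symbol. Theorem~\ref{thm:main} says that, for all $k$ and
all $l\le0$, the set $\WFtwo^{k,l}(u)$ is a union of rays of
$$\ang{p_2},\qquad \ang{p_2}+\ang q,\qquad\text{and}\qquad\ang q .$$
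These govern the frequencies above, at, and below $h^{-1/2}$, and all three
are needed. If the subprincipal symbol is cohomologous to a constant, then
the set is invariant under the flow $\sH_2$ of $\ang{p_2}$. This is the flow
of \cite{VW} in the integrable case; in general it can be any geodesic flow.

The study of secondary propagation began with Wunsch \cite{W1} and was
continued in \cite{W2}. Kadakia \cite{K} extended \cite{VW} to linear
coisotropic submanifolds of $T^*\TT^n$, for integrable symbols with zero
subprincipal part. There is a parallel theory for two-microlocal measures,
due to Anantharaman, Fermanian-Kammerer and Maci\`a \cite{AM,AFM}. The
Hamiltonian $\ang{p_2}+\ang q$ was found in that setting by Maci\`a and
Rivi\`ere \cite{MR}, for perturbations of the Laplacian on the flat
two-torus. These works all concern integrable principal symbols, and measures
do not see the parts of $u$ of size $o(1)$, which contribute to the wavefront
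set. Our proof combines H\"ormander's commutator method \cite{H} with the
finite-time correctors of classical averaging theory.

\subsection{Converse results for integrable Hamiltonians}
In the second part we return to integrable systems. Theorem~\ref{thm:sub}
shows that on an isoenergetically nondegenerate torus, invariance under
$\sH_2$ fails for \emph{every} selfadjoint operator with $\ang q$
nonconstant. On rational tori, in particular, constancy of $\ang q$ is
necessary and sufficient. We also find exactly the frequency vectors for
which constancy of $\ang q$ is always sufficient.

Theorem~\ref{thm:converse} shows that there is no third propagation law.
For each nondegenerate integrable principal symbol there is an operator
satisfying the hypotheses of \cite{VW} whose quasimodes realize every closed
subset of the characteristic set that is invariant under $\sH_1$ and $\sH_2$.
As a by-product, \cite[Corollary~6.2]{VW}, whose proof was withdrawn in
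\cite{VWe}, is false in every dimension $n\ge3$. The construction iterates a
mechanism of Wunsch, reported in \cite{AFM}, in which a lower order term
traps a quasimode on a closed orbit.

Two questions are not settled here. We do not treat non-isometric flows on
$\lag$, for which the averages need not be continuous. For resonant Liouville
frequencies we do not decide which individual subprincipal symbols with
constant average give invariance under $\sH_2$.

\section{The Calculus}\label{sec:calc}
Let $P$ be a semiclassical pseudodifferential operator on half-densities on
an $n$-manifold $X$, whose symbol has an expansion in powers of $h$. Assume
that its principal symbol $p$ is real, and that
\begin{gather}
\lag\subset\{p=0\}\text{ is a compact connected Lagrangian submanifold;}
\label{h1}\\
V=H_p|_\lag\text{ is a Killing field for some Riemannian metric on }\lag;
\label{h2}\\
\text{the restriction $q$ of the subprincipal symbol to $\lag$ is real.}
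\label{h3}
\end{gather}
Fix such a metric. The closure $G$ of the flow of $V$ in the isometry group
is a torus. It acts symplectically on $T^*\lag$, preserving $|\xi|$, and we
write $\ang a$ for the average of $a$ over $G$. On a compact $G$-space, the
time averages of a continuous function $a$ converge uniformly to $\ang a$.
Put $p_1(x,\xi)=\xi(V)$ and $\sH_1=H_{p_1}$.

We use two weights $\Lambda$ on $T^*\lag$. In the \emph{ordinary} calculus,
$\Lambda$ is a smooth positive function of $|\xi|^2$, equal to $|\xi|$ for
$|\xi|\ge1$ and less than $1$ otherwise. In the \emph{rescaled} calculus,
$\Lambda=(h^{-1}+|\xi|^2)^{1/2}$. In both, $S^m$ consists of the
$h$-dependent symbols with
$|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\Lambda^{m-|\beta|}$
uniformly in $h$.

Let $\mathcal E$ be a flat Hermitian line bundle on $\lag$, which may depend
on $h$. For a section $v$ set
$$\Op(a)v(x)=(2\pi)^{-n}\int_{T_x^*\lag}\int_{T_x\lag}
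e^{-i\xi(y)}\chi_0(|y|)\,a(x,\xi)\,v(\exp_xy)\,dy\,d\xi .$$
Here $\chi_0$ equals $1$ near $0$ and has small support, and $v(\exp_xy)$ is
moved to $x$ by parallel transport along the geodesic. An operator is
\emph{residual} if its kernel is bounded in $C^\infty$ (ordinary calculus),
or is $O(h^\infty)$ in $C^\infty$ (rescaled calculus). Let $\Psi^m$ be
$\Op(S^m)$ plus the residual operators. The following properties hold
uniformly in $h$ and $\mathcal E$.

\begin{enumerate}
\item[(i)] $\Psi^*$ is a filtered $*$-algebra with the usual principal
symbols and elliptic parametrices, and $i[\Op(a),\Op(b)]$ has principal
symbol $H_ab$. Modulo residual operators, adjoints preserve the support of
the symbol, and the symbol of a product is supported in the intersection of
the supports.
\item[(ii)] $\Psi^m$ maps $H^s$ to $H^{s-m}$, where $H^s$ is the Sobolev
space with weight $\Lambda^s$.
\item[(iii)] If $a(x,I)$ is a Kohn--Nirenberg symbol of order $0$, then
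$a(x,h\xi)\in S^0$.
\item[(iv)] $D_V=-i\nabla_V$ is symmetric, and
$i[D_V,\Op(a)]=\Op(\sH_1a)$ \emph{with no remainder}.
\end{enumerate}

Properties (i) and (ii) are standard \cite{Z}: the rescaled calculus is the
semiclassical one with parameter $h^{1/2}$, and in a local parallel frame the
formula for $\Op$ does not involve $\mathcal E$. Property (iii) follows from
$h\Lambda\le C(1+h|\xi|)$. For (iv), lift the flow of $V$ to $\mathcal E$ by
parallel transport. The lift preserves the connection, because the connection
is flat, and it covers isometries. It therefore intertwines $\Op$ with
pullback of symbols, and we differentiate in time.

\section{The Model Operator and its Wavefront Sets}\label{sec:model}
By Weinstein's theorem we may identify a neighborhood of $\lag$
symplectically with a neighborhood of the zero section of $T^*\lag$. Call the
fiber variable $I$; it corresponds to $h\xi$. Then
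$$p=p_1(x,I)+p_2(x,I)+O(|I|^3),$$
with $p_2$ quadratic in $I$.\footnote{Another identification fixing $\lag$
pointwise changes $p_2$ by $\sH_1$ applied to a quadratic form, so
$\ang{p_2}$ is intrinsic.} We trivialize half-densities on $\lag$ by the
Riemannian volume. The following is the construction of Hitrik and
Sj\"ostrand \cite[\S2]{HS}, used for tori in \cite[\S3]{VW}.

\begin{lemma}\label{lem:fio}
There are flat Hermitian line bundles $\mathcal E=\mathcal E_h$ and a
compactly microlocalized Fourier integral operator $T$, with values in
sections of $\mathcal E$, that quantizes this identification. Near $\lag$ it
is microlocally unitary, and conjugation by it preserves principal and
subprincipal symbols.
\end{lemma}
\begin{proof}
Cover $\lag$ by small convex balls. Over each ball there is a scalar operator
$T_j$ with these properties \cite[\S2]{HS}. On an overlap, $T_jT_m^*$ is
$e^{i\alpha_{jm}/h}$ times a pseudodifferential operator. Conjugation by the
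latter preserves all subprincipal symbols, so its principal symbol Poisson
commutes with every function and is a constant $c_{jm}$. The numbers
$c_{jm}e^{i\alpha_{jm}/h}$ form a cocycle, which defines $\mathcal E$.
Patching with a partition of unity gives an operator $T$ that equals
$(1+hR_j)T_j$ in the $j$th frame, with $R_j$ pseudodifferential. This form
persists when we multiply microlocally by $(TT^*)^{-1/2}$, and conjugation by
$1+hR_j$ changes symbols only at order $h^2$.
\end{proof}

\begin{lemma}\label{lem:model}
Microlocally near $\lag$ we have $T(P-h\lambda)=hLT$, where
\begin{equation}\label{L}
L=D_V-\lambda+q+hB .
\end{equation}
In either calculus $B\in\Psi^2$, with a real principal symbol $b$ such that
$b-p_2\in hS^3$.
\end{lemma}
\begin{proof}
The operator $hD_V$ has principal symbol $p_1$ and zero subprincipal symbol.
Cut off $TPT^*-hD_V$ to a neighborhood of the zero section. Its left symbol
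in local coordinates is $r_0+hr_1+h^2r_2$, where $r_0$ is real and equals
$p-p_1$ near $I=0$. Since $r_0$ vanishes to second order at $I=0$, we have
$r_1(x,0)=q(x)$. Put $b=h^{-2}r_0(x,h\xi)$. Taylor's formula and (iii) give
$b\in S^2$, $b-p_2\in hS^3$, $h^{-1}(r_1(x,h\xi)-q)\in S^1$, and
$r_2(x,h\xi;h)\in S^0$.
\end{proof}

Put
$$\rho=h\Lambda+\Lambda^{-1}.$$
We observe the region $\{\rho\le1\}$ through three $G$-equivariant maps $z$
into compact manifolds $Z$, two of which have boundary. Each comes with a
weight $w\le\rho$, which will be the speed of the secondary flow.
$$
\begin{array}{c|c|c|c|c}
&\text{calculus}&Z&z&w\\ \hline
\mathrm A&\text{ordinary}&S^*\lag&(x,\xi/|\xi|)&h\Lambda\\
\mathrm B&\text{ordinary}&S^*\lag\times[0,1]&(x,\xi/|\xi|,\sigma)&\rho\\
\mathrm C&\text{rescaled}&\overline{T^*\lag}&(x,\eta)&h\Lambda
\end{array}
$$
Here $\eta=h^{1/2}\xi$, $\sigma=(1+|\eta|^2)^{-1}$, and $\overline{T^*\lag}$
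is the radial compactification. In each case smooth functions on $Z$ pull
back to symbols of order $0$ on $\{\rho\le1\}$.

\begin{definition}
Let $v$ be bounded in some $H^{-N}$. We say that \emph{$v$ is $H^s$ on a set
$\Gamma$}, which may depend on $h$, if $\Op(a)v$ is bounded in $H^s$,
uniformly for $a$ in bounded subsets of $S^0$ with support in $\Gamma$. For
$s=\infty$ we require this for all finite $s$. A point of $Z$ lies outside
$F^s(v)$ if it has a neighborhood $U$ such that $v$ is $H^s$ on
$\{z\in U,\ \rho<\delta\}$ for some $\delta>0$.
\end{definition}

In our chart, the operators of order $(k,l)$ in \cite{VW} are $h^{-l}$ times
ordinary operators of order $k-l$, and $h\Lambda$ and $\Lambda^{-1}$ define
the two boundary faces of their symbol space. Their condition
$u\in I^{-\infty}_{(l)}$, under which $\WFtwo^{k,l}(u)$ is defined, says near
$\lag$ that $h^{-l}Tu$ is bounded in some ordinary $H^{-N}$. Their definition
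reads
\begin{equation}\label{wf}
\WFtwo^{k,l}(u)=F_{\mathrm A}^{k-l}(h^{-l}Tu)\subset S^*\lag .
\end{equation}
By compactness of $[0,1]$ and a partition of unity,
\begin{equation}\label{proj}
F^s_{\mathrm A}(v)\text{ is the projection of }F^s_{\mathrm B}(v)
\text{ to }S^*\lag .
\end{equation}

Let $\ell=p_1+q+hb$, and define $\tilde Y$ on $\{\rho\le1\}$ by
$H_\ell=\sH_1+w\tilde Y$. Note that $\sH_1$ annihilates $\Lambda$, $w$ and
$\rho$.

\begin{lemma}\label{lem:Y}
In case $\mathrm A$ assume that $q=0$. In all three cases $\tilde Y$
preserves $S^0$, and $\tilde Y\Lambda/\Lambda$, $\tilde Yw/w$ and
$\tilde Y\rho/\rho$ lie in $S^0$. There is a smooth vector field $Y_0$ on
$Z$, tangent to the boundary and independent of $h$, such that
$\tilde Y\phi=Y_0\phi+O(\rho)$ for $\phi\in C^\infty(Z)$.
\end{lemma}
\begin{proof}
We have $\tilde Y=w^{-1}(hH_b+H_q)$. Always $h\Lambda/w\in S^0$, and in cases
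B and C also $(\Lambda w)^{-1}\in S^0$. This gives the first assertions.
Replacing $b$ by $p_2$ changes $\tilde Y\phi$ by $O(h\Lambda)$. In the three
cases it produces the fields
\begin{equation}\label{Y0}
|\xi|^{-1}H_{p_2},\qquad
(1-\sigma)|\xi|^{-1}H_{p_2}+\sigma|\xi|H_q,\qquad
(1+|\eta|^2)^{-1/2}H^\eta_{p_2+q},
\end{equation}
where $H^\eta$ denotes the Hamilton field in the variables $(x,\eta)$. The
fields $|\xi|^{-1}H_{p_2}$ and $|\xi|H_q$ are dilation invariant, and
$|\xi|\partial_{|\xi|}=-2\sigma(1-\sigma)\partial_\sigma$. So the first two
fields in \eqref{Y0} induce smooth fields on $Z$, tangent to the boundary.
The third is the usual rescaled Hamilton field of a classical symbol of order
two, and has the same properties.
\end{proof}

Let $Y$ be the average of $Y_0$ over $G$. It is given by \eqref{Y0} with
$\ang{p_2},\ang q$ in place of $p_2,q$. Its flow is complete and commutes
with $G$, and
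\begin{equation}\label{avg}
\ang{Y_0\phi}=Y\phi\quad\text{whenever $\phi$ is $G$-invariant.}
\end{equation}

\section{Propagation of $\WFtwo$ on Invariant Lagrangians}\label{sec:prop}
On $S^*\lag$ put
$$\Sigma=\{\xi(V)=0\},\qquad \sH_2=|\xi|^{-1}H_{\ang{p_2}}.$$
A \emph{secondary ray} is the image in $S^*\lag$ of a maximal Hamilton
trajectory in $T^*\lag\setminus0$ of one of the functions $\ang{p_2}$,
$\ang{p_2}+\ang q$, $\ang q$. We call these rays of the first, second and
third kind. Those of the first kind are the orbits of $\sH_2$.

\begin{theorem}\label{thm:main}
Assume \eqref{h1}--\eqref{h3}, and let $k\in\RR\cup\{\infty\}$ and $l\in\RR$.
Suppose that $u\in I^{-\infty}_{(l)}$, that
$(P-h\lambda)u\in I^{-\infty}_{(l+2)}$, and that
$$\WFtwo^{k+1,l+2}\big((P-h\lambda)u\big)=\emptyset .$$
\begin{enumerate}
\item[(I)] $\WFtwo^{k,l}(u)$ is a $G$-invariant subset of $\Sigma$, and it is
a union of secondary rays.
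\item[(II)] If $q=c+V\varphi$ with $c\in\RR$ and
$\varphi\in C^\infty(\lag;\RR)$, then $\WFtwo^{k,l}(u)$ is invariant under
$\sH_2$.
\end{enumerate}
In particular, these conclusions hold for every quasimode, every $k$, and
every $l\le0$.
\end{theorem}

\begin{remark}
If $p=p(I)$ in action-angle variables, then
$\sH_2=|\xi|^{-1}\sum\partial_i\partial_jp(0)\,\xi_i\partial_{\theta_j}$, so
(II) contains \cite[Theorem~5.1]{VW}. For a nonintegrable example, take
$P=h^2\Delta-1$ for a metric $dt^2+g_t$ on $S^1\times M$, with $M$ compact,
and let $\lag$ be the graph of $dt$. On $\Sigma$, the field $\sH_2$ generates
a reparametrization of the geodesic flow on $M$ of the averaged dual metric
$\int g_t^{-1}\,dt$.
\end{remark}

\begin{remark}
All three kinds of ray are needed. On $\TT^3$ let
$P=hD_1+h^2D_2D_3+h\cos\theta_2$. This operator annihilates
$u=\exp(i\kappa\theta_3-i(h\kappa)^{-1}\sin\theta_2)$; take
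$\kappa=h^{-a}\in\ZZ$. We describe $\WFtwo^{\infty,0}(u)$ by stationary
phase. For $a=3/4$ it consists of the direction $(0,0,1)$ over each point.
For $a=1/2$ it consists of the directions $(0,-\cos\theta_2,1)$. For $a=1/4$
its part in $\{\xi_3>0\}$ is the half circle $\xi_1=0$ over
$\{\cos\theta_2=0\}$. Through a point of these sets with
$\sin\theta_2\ne0$, only rays of the first, second and third kind,
respectively, remain in the wavefront set.
\end{remark}

\begin{remark}
Neither of the indices $k+1$, $l+2$ can be lowered. On $\TT^2$ take
$P=hD_1+h^2D_2^2$, $h=j^{-2}$, and
$u=h^{(k+l)/2}|\log h|\,\phi(\theta_2)e^{i(j\theta_2-\theta_1)}$, where
$\phi$ is a bump function. Then $\WFtwo^{k,l}(u)$ is nonempty and lies over
the support of $\phi$, so it is not invariant. But
$\WFtwo^{k',l'}(Pu)=\emptyset$ whenever $k'+l'<k+l+3$.
\end{remark}

We now prove the theorem. We work in any one of the cases A, B, C, with $q=0$
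in case A. Let $v$ be smooth for each $h$, put $f=h^{-1}Lv$, and assume that
for some $N$ and some $\delta_0\in(0,1)$,
\begin{equation}\label{apriori}
v\text{ and }f\text{ are bounded in }H^{-N},\qquad
f\text{ is }H^{s-1}\text{ on }\{\rho<\delta_0\}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\nu=1$ or $\nu=w$. Let $\Phi_t$, $0\le t\le t_0$, be real functions on
$\{\rho\le1\}$, smooth in $t$, such that $\Phi_t$, $\partial_t\Phi_t$ and
$\nu^{-1}H_\ell\Phi_t$ are bounded in $S^0$. Suppose that, for some $c_0>0$,
\begin{equation}\label{sign}
\rho\le\delta_0/2\quad\text{and}\quad
(\partial_t+\nu^{-1}H_\ell)\Phi_t\le-c_0\qquad\text{on }\{\Phi_t\ge0\}.
\end{equation}
If $v$ is $H^s$ on $\{\Phi_0\ge0\}$, then for every $\gamma>0$ it is $H^s$ on
$\{\Phi_t\ge\gamma\}$, uniformly in $t$.
\end{lemma}
\begin{proof}
The conclusion holds with $-N$ in place of $s$. It therefore suffices to
prove it for a finite $r\le s$, assuming it for $r-1/2$ and all $\gamma$. Fix
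$\gamma$. We write $R$ for any element of $\Psi^{2r-1}$ whose symbol, modulo
residual operators, is supported in $\{\Phi_t\ge\gamma\}$. The inductive
hypothesis for $\gamma/2$ gives $\ang{Rv,v}=O(1)$.

Let $\chi(\tau)=e^{-1/\tau}$ for $\tau>0$ and $\chi(\tau)=0$ otherwise. Set
$$a=\Lambda^r\chi(\Phi_t-\gamma),\quad c=\nu^{-1}a^2,\quad A=\Op(a),\quad
C=\Op(c),\quad \mathcal N(t)=\|Av\|^2 .$$
Then $hc\in S^{2r-1}$, and unless $q=0$ we also have $c\in S^{2r+1}$. By
\eqref{L} and property (iv),
\begin{equation}\label{comm}
\begin{split}
i(L^*C-CL)&=\Op(\sH_1c)+i[q,C]+i\big(B^*(hC)-(hC)B\big)\\
&=\Op(H_\ell c+ea^2)+R,
\end{split}
\end{equation}
where $e\in S^0$ comes from $B^*-B\in\Psi^1$.\footnote{Here $C$ can be as
large as $h^{-1}$, so even a smoothing error in (iv) would cost $h^{-1}$. An
error of this size is the reason for the restriction $l\le-1/2$ in
\cite{VW}.}

Applied to $v$ and paired with $v$, the left side of \eqref{comm} gives
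$i\ang{hCv,f}-i\ang{hCf,v}$. Write $hc=aa'$ with
$a'=h\nu^{-1}a\in S^{r-1}$. Then $hC$ equals both $\Op(a')^*A$ and
$A^*\Op(a')$, up to operators of order $2r-2$ with the same support. By
\eqref{apriori} and the inductive hypothesis, the pairing is
$O(1+\mathcal N^{1/2})$.

Also $\mathcal N'=\operatorname{Re}\ang{\Op(\partial_ta^2)v,v}+O(1)$. By
Lemma~\ref{lem:Y},
$$\partial_ta^2+H_\ell c+ea^2=-g^2+e'a^2,\qquad
g^2=-2\Lambda^{2r}(\chi\chi')(\Phi_t-\gamma)\,
(\partial_t+\nu^{-1}H_\ell)\Phi_t ,$$
with $e'\in S^0$. Since $(\chi\chi')^{1/2}$ is smooth, \eqref{sign} allows us
to take $g$ real and in $S^r$. The quantization of $-g^2+e'a^2$ is
$-\Op(g)^*\Op(g)+A^*\Op(e')A+R$. Hence
$\mathcal N'\le C_1(1+\mathcal N)$ with $C_1$ independent of $h$. As
$\mathcal N(0)$ is bounded, so is $\mathcal N(t)$. Finally, $A$ is uniformly
elliptic on $\{\Phi_t\ge2\gamma\}$, and $\gamma$ was arbitrary.
\end{proof}

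\begin{proposition}\label{prop:inv}
Under \eqref{apriori}, the set $F^s(v)$ lies in the zero set of the function
$\xi(V)/\Lambda$ on $Z$. It is invariant under $G$ and under the flow of $Y$.
\end{proposition}
\begin{proof}
Near a point where $\xi(V)/\Lambda\ne0$, and for $\rho$ small, $L$ is
elliptic of order one, since $hb=O(\rho\Lambda)$. As $Lv=hf$ is $H^s$ there,
the first claim follows.

Let $z_0\notin F^s(v)$ and $t_0>0$, and put $\ep=1/(2t_0)$. Choose $M$ with
$|\tilde Y\rho|\le M\rho$. Choose a smooth $\phi:Z\to[-1,1]$ with
$\phi(z_0)=1$ and $\phi=-1$ near $F^s(v)$.

First take $\nu=1$ and
$$\Phi_t=\phi\circ\exp(-t\sH_1)-\ep t-\delta^{-1}e^{Mt}\rho .$$
The last term contributes a nonpositive quantity to
$(\partial_t+H_\ell)\Phi_t$. So this derivative is at most $-\ep+C_2\rho$,
with $C_2$ independent of $\delta$. On $\{\Phi_t\ge0\}$ we have
$\rho\le\delta$, and on $\{\Phi_0\ge0\}$ also $\phi\ge0$. Thus
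Lemma~\ref{lem:energy} applies for small $\delta$. Near $\exp(t_0\sH_1)z_0$,
and for $\rho$ small, we have $\Phi_{t_0}\ge1/4$, so this point is not in
$F^s(v)$. Negative times are treated by changing the sign of $L$. Being
closed, $F^s(v)$ is therefore $G$-invariant.

We may now take $\phi$ to be $G$-invariant, and so is
$\phi_t=\phi\circ\exp(-tY)$. By \eqref{avg}, the function
$d_t=(Y_0-Y)\phi_t$ has average zero. Define
$$\psi_t=\int_0^{\tau_0}(1-\tau/\tau_0)\,d_t\circ\exp(\tau\sH_1)\,d\tau,
\quad\text{so that}\quad
d_t+\sH_1\psi_t=\frac1{\tau_0}\int_0^{\tau_0}d_t\circ\exp(\tau\sH_1)\,d\tau .$$
Fix $\tau_0$ so large that the last expression is at most $\ep/2$ on
$[0,t_0]\times Z$. Take $\nu=w$ and
$$\Phi_t=\phi_t+w\psi_t-\ep t-\delta^{-1}e^{Mt}\rho .$$
Then $w^{-1}H_\ell\Phi_t=\sH_1\psi_t+\tilde Y\Phi_t$ is bounded in $S^0$. By
Lemma~\ref{lem:Y} and the inequality $w\le\rho$,
$$(\partial_t+w^{-1}H_\ell)\Phi_t\le d_t+\sH_1\psi_t-\ep+C_3\rho
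\le-\ep/2+C_3\rho ,$$
with $C_3$ independent of $\delta$. For small $\delta$ we have
$\rho\le2\delta$ and $\phi_t\ge-1/2$ on $\{\Phi_t\ge0\}$. So
Lemma~\ref{lem:energy} applies again and gives $\exp(t_0Y)z_0\notin F^s(v)$.
Negative times are treated as before. The functions $\Phi_t$ stay fixed
throughout the induction in that lemma, so the case $s=\infty$ is included.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v=h^{-l}Tu$ and $s=k-l$. Then $f$ differs from
$h^{-l-2}T(P-h\lambda)u$ by a polynomially bounded term microlocalized in
$\{|h\xi|\ge c\}$, for some $c>0$. Such a term is bounded in $H^{-N}$ for
large $N$. Hence \eqref{apriori} holds in the ordinary calculus.

For (I), use case B together with \eqref{wf} and \eqref{proj}. The orbits of
$Y$ in $\{\sigma=0\}$ and $\{\sigma=1\}$ project to rays of the first and
third kind. The interior of $Z$ is $T^*\lag\setminus0$ with fiber variable
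$\eta$. There
$Y=(|\eta|+|\eta|^{-1})^{-1}H^\eta_{\ang{p_2}+\ang q}$, so its orbits project
to rays of the second kind.

For (II), replace $v$ by $e^{i\varphi}v$ and $L$ by
$e^{i\varphi}Le^{-i\varphi}$. The new operator has the form \eqref{L} with
$q=0$, with $\lambda-c$ in place of $\lambda$, and with the same $b$. The
wavefront set is unchanged, and case A applies with $Y=\sH_2$.
\end{proof}

\section{The Subprincipal Symbol in Integrable Systems}\label{sec:sub}
In this section and the next, $n\ge2$ and $p$ is completely integrable near
the torus $\lag$. We use action-angle variables as the chart, so that
$$\lag=\TT^n=\RR^n/2\pi\ZZ^n,\qquad
p=p(I)=\omega\cdot I+\tfrac12I\cdot QI+O(|I|^3).$$
Sections of $\mathcal E$ are then Fourier series with frequencies in a coset
$\ZZ^n+\beta$, where $\beta=\beta(h)\in[0,1)^n$. The torus is
\emph{isoenergetically nondegenerate} if
$$\Omega=\begin{pmatrix}Q&\omega\\ \omega^t&0\end{pmatrix}$$
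is invertible. Equivalently, $\omega\ne0$ and $Q$ is a nondegenerate form on
$\omega^\perp$. We call $\omega$ \emph{resonant} if $m\cdot\omega=0$ for some
$m\in\ZZ^n\setminus0$. Consider the condition that, for some $\gamma,\mu>0$,
\begin{equation}\label{dio}
|m\cdot\omega|\ge\gamma|m|^{-\mu}\quad
\text{for all }m\in\ZZ^n\text{ with }m\cdot\omega\ne0 .
\end{equation}
It holds on every rational torus. Say that $P$ \emph{has the $\sH_2$
property} if $\WFtwo^{k,l}(u)$ is invariant under $\sH_2$ for all quasimodes
$u$, all $k$, and all $l\le0$.

\begin{theorem}\label{thm:sub}
Let $P$ be formally selfadjoint.
\begin{enumerate}
\item[(I)] If $\lag$ is isoenergetically nondegenerate and $\ang q$ is not
constant, then $P$ does not have the $\sH_2$ property.
\item[(II)] If $\ang q$ is constant, and $\omega$ is nonresonant or satisfies
\eqref{dio}, then $P$ has the $\sH_2$ property.
\item[(III)] For every other $\omega$ there is a selfadjoint operator on
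$\TT^n$, with integrable principal symbol, frequency vector $\omega$ and
$\ang q=0$, that does not have the $\sH_2$ property.
\end{enumerate}
In (I) and (III), a single quasimode violates invariance for each $l\le0$,
once $k$ is large enough.
\end{theorem}

We shall use the KAM theorem in the following form, due to P\"oschel
\cite[Theorem~A]{P}. Let $K_0(J)$ be a real quadratic polynomial on $\RR^d$
with nondegenerate Hessian, let $K_1\in C^\infty(\TT^d;\RR)$, and fix
$\gamma>0$. Put
$$\mathcal D_\gamma=\{\alpha\in\RR^d:\ |m\cdot\alpha|\ge\gamma|m|^{-d}
\text{ for all }m\in\ZZ^d\setminus0\}.$$
For sufficiently small $\ep$ and every $\alpha\in\mathcal D_\gamma$, the
Hamiltonian $K_0+\ep K_1$ has an invariant Lagrangian torus
$\vartheta\mapsto(\vartheta,(dK_0)^{-1}(\alpha))+U_\alpha(\vartheta)$, on
which the flow is $\dot\vartheta=\alpha$. The map $U_\alpha$ is continuous in
$\alpha$, and is $O(\ep)$ in each $C^r$ norm, uniformly in
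$\alpha$.\footnote{The constants involve bounds for the Hessian of $K_0$ and
its inverse, but not the size of the domain. For large $\alpha$, dividing the
actions by $|\alpha|$ gives the familiar setting: bounded frequencies,
Diophantine constant $\gamma'=\gamma/|\alpha|$, and a perturbation that is a
small multiple of $\gamma'^2$.}

\begin{proof}[Proof of (I)]
Put $W=\ang q$ and $\hbar=h^{1/2}$. On bounded sets in $\eta=\hbar\xi$, the
proof of Lemma~\ref{lem:model} shows that $h^{-1}TPT^*=D_V+A$. Here $A$ is a
selfadjoint classical $\hbar$-pseudodifferential operator with principal
symbol $\frac12\eta\cdot Q\eta+q$. We construct quasimodes $v$ of $D_V+A$,
with bounded eigenvalue, that are microlocalized at bounded $\eta$. Then
$u=T^*v$ is a quasimode of $P$.

\emph{The case $n=2$.} Since $W$ is nonconstant, $\omega$ is resonant. We may
assume $\omega=(\omega_1,0)$, $W=W(\theta_2)$ and, changing the sign of $P$ if
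necessary, $Q_{22}>0$. We use Weinstein's averaging method \cite{We}. Cut off
$A$ at large $\eta$. For real $a$, conjugation by
$\exp(i\hbar^ja^w(\theta,\hbar D))$ adds
$\hbar^j\omega_1\partial_{\theta_1}a+O(\hbar^{j+1})$ to the symbol of $A$.
Doing this for $j=0,1,\dots$ and summing asymptotically, we make the symbol
independent of $\theta_1$ modulo $O(\hbar^\infty)$. On sections
$e^{i\beta_1\theta_1}a(\theta_2)$ we obtain $\omega_1\beta_1$ plus a
selfadjoint operator on the circle, with principal symbol
$\frac12Q_{22}\eta_2^2+W$. Modify this operator at large $|\eta_2|$, so that
its symbol exceeds $\max W$ there and is eventually constant.

Let $E\in(\min W,\max W)$ be a regular value of $W$. The spectrum near $E$ is
discrete, and testing on a coherent state shows that there is an eigenvalue
$E+o(1)$. Its normalized eigenfunctions are microlocalized on the curve
$\frac12Q_{22}\eta_2^2+W=E$, and so give a quasimode $v$. Their defect
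measures are flow invariant, so they cannot be carried by $\{\eta_2=0\}$,
where $\dot\eta_2\neq0$. Thus, along a subsequence, a fixed part of the mass
lies at $|\xi|\asymp h^{-1/2}$, and $\WFtwo^{k,l}(u)\ne\emptyset$ for
$k+l>0$. This set lies in $\Sigma$ and over $\{W\le E\}$. But $\theta_2$ takes
all values along each orbit of $\sH_2$ in $\Sigma$.

\emph{The case $n\ge3$.} Choose $\theta_0$ with $dW(\theta_0)\ne0$, and a unit
vector $\eta_*\in\omega^\perp$ not parallel to $dW(\theta_0)$. On
$T^*\TT^{n+1}$, with actions $J=(\eta,\tau)$, consider
$$K_0+\ep q(\theta),\qquad
K_0=\tau(1+\omega\cdot\eta)+\tfrac12\eta\cdot Q\eta .$$
The Hessian of $K_0$ is $\Omega$. Fix a small $\delta>0$. The complement of
$\mathcal D_{2\gamma}$ has measure $O(\gamma)$ in a ball of given radius,
uniformly in the center. So for small $\gamma$ and every integer $j$ there is
a point within $\delta$ of $(\eta_*,j)$ whose frequency $\alpha$ lies in
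$\mathcal D_{2\gamma}$. For $t\ge1/2$ we then have
$t\alpha\in\mathcal D_\gamma$.

Fix $\ep\ll\delta$, independent of $j$, so that the tori with frequencies
$t\alpha$ exist and are graphs of closed one-forms. On each of them the first
integral $\tau$ is constant, since orbits are dense. As the form is closed,
its component $\eta$ depends only on $\theta\in\TT^n$. The mean of
$\omega\cdot\eta(\theta)$ is continuous in $t$ and equals
$t\alpha_{n+1}-1+O(\ep)$, where $\alpha_{n+1}=1+O(\delta)$. We choose
$t=1+O(\delta)$ so that this mean vanishes. Then $\eta=\eta_*+O(\delta)$, and
$\tau=\tau_j\to\infty$.

Put $\eta_j=\ep^{-1/2}\eta$ and $\hbar=\hbar_j=\ep^{1/2}/\tau_j$. The closed
forms $\eta_j=\bar\eta_j+dS_j$, with $\bar\eta_j$ constant, are bounded in
$C^\infty$. They satisfy $\omega\cdot\bar\eta_j=0$ and
\begin{equation}\label{eik}
\hbar^{-1}\omega\cdot\eta_j+\tfrac12\eta_j\cdot Q\eta_j+q=E_j .
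\end{equation}
Taking means shows that the constants $E_j$ are bounded. Let
$X_j=(\hbar^{-1}\omega+Q\eta_j)\cdot\partial_\theta$. For smooth $a'$, the
equation $X_ja=a'-\text{const}$ can be solved, with $C^\infty$ bounds uniform
in $j$. Indeed, we solve it on the KAM torus by Fourier series in
$\vartheta$, and then average over the last angle.

Choose a bounded $\beta'$ with $\bar\eta_j/\hbar+\beta'\in\ZZ^n+\beta$, and
set $e_j=\exp(i(\bar\eta_j\cdot\theta+S_j)/\hbar+i\beta'\cdot\theta)$. By
\eqref{eik} and stationary phase,
$$e_j^{-1}(D_V+A)e_j\sim E_j+\omega\cdot\beta'+\hbar(-iX_j+c_j)
+\sum_{r\ge2}\hbar^rA_{r,j}.$$
The functions $c_j$, and the coefficients of the differential operators
$A_{r,j}$, are bounded in $C^\infty$ uniformly in $j$. Choose $\varphi_j$ so
that $-iX_j\varphi_j+c_j$ is constant. We then find, order by order, a formal
eigenfunction $e_je^{\varphi_j}(1+\hbar a_{1,j}+\cdots)$ and a formal
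eigenvalue; each step is an equation $X_ja=a'-\text{const}$. Truncating at an
order that tends slowly to infinity with $j$ gives an error $O(h^\infty)$. The
amplitude is bounded in $C^\infty$ and bounded away from zero. The eigenvalue
is bounded, and by symmetry it is real modulo $O(h^\infty)$.

Pass to a subsequence along which $\eta_j\to\eta_\infty$ in $C^\infty$. For
$k+l>0$, the set $\WFtwo^{k,l}(u)$ is the graph of
$\eta_\infty/|\eta_\infty|$. By \eqref{eik}, $\omega\cdot\eta_\infty=0$. Since
$\eta_\infty$ is closed, Cartan's formula shows that it is $G$-invariant.
Averaging \eqref{eik} over $G$ removes the first term, so in the limit
$\frac12\eta_\infty\cdot Q\eta_\infty+W$ is constant. Differentiating, we get
$$(Q\eta_\infty\cdot\partial_\theta)\eta_\infty=-dW .$$
If the graph were invariant under $\sH_2$, the left side would be parallel to
$\eta_\infty$. At $\theta_0$ this is false, because the direction of
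$\eta_\infty$ is within $O(\delta)$ of $\eta_*$.
\end{proof}

\begin{proof}[Proof of (II) and (III)]
If $\omega$ is nonresonant, then $G=\TT^n$ and $\sH_2$ is tangent to its
orbits. If \eqref{dio} holds, then Fourier series give a smooth solution of
$V\varphi=q-\ang q$. In both cases (II) follows from Theorem~\ref{thm:main}.

For any other $\omega$ we may assume, after a change of basis of $\ZZ^n$, that
$\omega_n=0$. There are vectors $m_j\in\ZZ^{n-1}\times\{0\}$, $j\ge4$, with
$|m_j|\ge2$ increasing, such that the numbers $\delta_j=|m_j\cdot\omega|$
satisfy
$$0<\delta_j\le|m_j|^{-j},\qquad\delta_{j+1}\le\delta_j^{\,j}.$$
Passing to a subsequence and permuting coordinates, we may assume
$|m_{j,1}|\ge|m_j|/n$. Put
$$P=h\,\omega\cdot D+h^2D_1D_n+hq,\qquad
q=\sum_r\delta_r^{1/2}\cos(m_r\cdot\theta).$$
Then $q$ is smooth and $\ang q=0$. Let $h_j=\delta_j^4$, and for $|t|\le1$
define
$$S_j(\theta,t)=\sum_{r\le j}
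\frac{\delta_r^{1/2}\sin(m_r\cdot\theta)}
{m_r\cdot\omega+\delta_j^2\,t\,m_{r,1}} .$$
This function does not depend on $\theta_n$. Take a cutoff
$\chi_1\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and a bump function
$\phi(\theta_n)$ with small support. Set
$$u_j=a_j(\theta,\delta_j^2D_n)\phi,\qquad
a_j(\theta,t)=\chi_1(t)e^{-iS_j(\theta,t)} .$$
Computing on each Fourier mode in $\theta_n$, we find that the terms of $q$
with $r\le j$ cancel exactly. Thus
$\|Pu_j\|=O(\delta_{j+1}^{1/2})=O(h_j^\infty)$.

Each $t$-derivative of $S_j$ of positive order is
$O(\sum_r\delta_r^{1/2}|m_r|)=O(1)$. Each $\theta$-derivative of $a_j$ costs
at most $O(\delta_j^{-1})$. By pseudolocality, with parameter
$\delta_j^2=h_j^{1/2}$, we have $u_j=O(h_j^\infty)$ in $C^\infty$ away from
the support of $\phi$. Also $u_j=u_j'+o(1)$ in $L^2$, where
$u_j'=e^{-iS_j(\theta,0)}\phi$.

Put $R_j=\delta_j^{-1/2}|m_j|$, so that $h_j^{-1/8}\le R_j\le h_j^{-1/4}$.
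Orthogonality of the terms of $S_j$ gives $\|D_1u_j'\|\ge cR_j$, while
$\|u_j'\|_{H^2}\le CR_j^2$. By Chebyshev's inequality, a fixed part of the
mass of $u_j'$, and hence of $u_j$, lies at frequencies
$c'R_j\le|\xi_1|\le|\xi|\le C'R_j$. So for $k>-7l$ the set $\WFtwo^{k,l}(u)$
contains a point with $\xi_1\ne0$. Along the orbit of $\sH_2$ through this
point $\theta_n$ takes all values, whereas the wavefront set lies over the
support of $\phi$.
\end{proof}

\section{Quasimodes with Prescribed $\WFtwo$}\label{sec:converse}
By Theorem~\ref{thm:main}, if $q$ is constant then the second wavefront set
of a quasimode is a closed subset of $\Sigma$, invariant under $\sH_1$ and
$\sH_2$. We now show that nothing more can be said in general.

\begin{theorem}\label{thm:converse}
Let $p$ be completely integrable near an isoenergetically nondegenerate torus
$\lag\subset\{p=0\}$. There is a selfadjoint operator $P$, with principal
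symbol $p$ near $\lag$ and with subprincipal symbol vanishing to infinite
order on $\lag$, that has the following property. For every closed set
$K\subset\Sigma$ invariant under $\sH_1$ and $\sH_2$, there is a family $u$,
bounded in $L^2$, with $Pu=O(h^\infty)$ and
$$\WFtwo^{k,l}(u)=K\qquad\text{for all }0<k\le\infty,\ l\le0 .$$
\end{theorem}
\begin{proof}
For $\zeta=(\theta,\xi)\in\Sigma$, let $G_\xi$ be the closure of
$\RR\omega+\RR Q\xi$ in $\TT^n$. By nondegeneracy it is a torus of dimension
at least two. The smallest closed invariant set containing $\zeta$ is
$O_\zeta=(\theta+G_\xi)\times\{\xi\}$. The pairs $(\zeta,O_\zeta)$ form a
separable metric space, with the Hausdorff distance in the second factor. Fix
a sequence $\zeta_j=(\theta_j,\xi_j)$ such that each of its tails gives a
dense set of pairs.

We first select a sequence of rational tori. By nondegeneracy,
$I\mapsto dp/|dp|$ is a local diffeomorphism from $\{p=0\}$ to the sphere. The
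preimage of the direction of $\omega+tQ\xi_j$ is $t\xi_j+O(t^2)$. This
direction lies in the Lie algebra $\mathfrak g_j$ of $G_{\xi_j}$. Since
$\mathfrak g_j$ is rational and has dimension at least two, the directions of
arbitrarily long primitive integer vectors are dense in it. Hence we can choose small numbers
$0<t_j\le t_{j-1}/10$ and points $I_j\in\{p=0\}$ such that, with
$\omega_j=dp(I_j)$,
$$|I_j-t_j\xi_j|\le\frac{t_j}{5j},\qquad\omega_j\in\mathfrak g_j,\qquad
\omega_j\cdot\ZZ^n=\tau_j\ZZ,\quad0<\tau_j\le t_j^{\,j}.$$

Let $M_j$ be the quotient of $\TT^n$ by the circle $\RR\omega_j$. Its
cotangent spaces are $\omega_j^\perp$, on which $p''(I_j)$ is nondegenerate.
Take linear coordinates $y$ on $M_j$, centered at the image of $\theta_j$, in
which the form $\frac12p''(I_j)$ is $\sum s_i\eta_i^2$ with $s_i=\pm1$. Choose
a real $W_j\in C^\infty(M_j)$ that equals $\sum s_i\nu_i^2y_i^2$ near $y=0$,
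where the $\nu_i>0$ are rationally independent. After multiplying by a small
constant, $\|W_j\|_{C^j(\TT^n)}\le t_j^{\,j}$.

Let $\chi_2$ be a cutoff equal to $1$ near $0$ and supported in the ball of
radius $1/4$. For real constants $|c_j|\le2t_j^{\,j}$, to be chosen, put
$$\tilde q=\sum_j\chi_2\Big(\frac{I-I_j}{t_j}\Big)\big(W_j(\theta)-c_j\big),
\qquad\tilde P=p(hD)+h\,\tilde q^{\,w}(\theta,hD),\qquad P=T^*\tilde PT,$$
where $p$ has been cut off outside a neighborhood of $0$. The terms of
$\tilde q$ have disjoint supports, and for $j\ge r$ the $j$th has $C^r$ norm
$O(t_j^{\,j-r})$. So $\tilde q$ is smooth and flat at $I=0$, with bounds
independent of the $c_j$.

Next fix $j$ and let $h\to0$. We construct a Gaussian beam, in the manner of
Ralston \cite{R}. There is a frequency $\kappa=I_j/h+\beta'\in\ZZ^n+\beta$
with $\beta'$ bounded and $|\omega_j\cdot\beta'|\le\tau_j$. On sections
$e^{i\kappa\cdot\theta}a(y)$, the operator $h^{-1}p(hD)+W_j$ acts as
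$h^{-1}p(I_j+h\beta'+hD_y)+W_j$. With $y=h^{1/4}z$, its Taylor expansion is
$$\omega_j\cdot\beta'+h^{1/2}\Big(N_0+\sum_{r\ge1}h^{r/4}N_r\Big),\qquad
N_0=\sum s_i(D_{z_i}^2+\nu_i^2z_i^2).$$
The $N_r$ are differential operators with bounded constant coefficients. They
preserve the space of polynomial multiples of $\exp(-\sum\nu_iz_i^2/2)$. On
this space $N_0$ is diagonalizable, with the simple eigenvalues
$\sum s_i\nu_i(2\alpha_i+1)$. So the Gaussian extends, order by order, to a
formal eigenfunction.

We sum the series asymptotically, cut off near $y=0$, normalize, and discard
the negligible Fourier modes with $|\xi-I_j/h|>h^{-1/2}$. The resulting
section $v$ has an approximate eigenvalue
$E_j(h)=\omega_j\cdot\beta'+O(h^{1/2})$, which we may take real by symmetry.
On $v$ the operator $\tilde q^{\,w}$ acts as $W_j-c_j$, up to an error
$O(h^\infty)$ that is uniform in all the constants $c_i$. Hence we may choose
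$h_j\le t_j^{\,j}$, decreasing in $j$ and independent of the $c_i$, so that
$|E_j(h_j)|\le2t_j^{\,j}$ and the section $v_j$ obtained at $h=h_j$ has these
properties:
\begin{enumerate}
\item[(a)] $\|v_j\|\le1$ and
$\|(\tilde P+h_jc_j-h_jE_j(h_j))v_j\|\le h_j^{\,j}$;
\item[(b)] its frequencies satisfy $|\xi-I_j/h_j|\le h_j^{-1/2}$;
\item[(c)] its $C^j$ norm is at most $h_j^{\,j}$ at distance more than $1/j$
from $\theta_j+G_{\xi_j}$;
\item[(d)] its $L^2$ norm on the ball of radius $1/j$ about $\theta_j$ is at
least $h_j^{1/j}$.
\end{enumerate}
For (c) and (d) we used that the beam is spread evenly along the circle
$\theta_j+\RR\omega_j\subset\theta_j+G_{\xi_j}$. Now set $c_j=E_j(h_j)$. This
fixes $P$.

Let $K$ be given. If $K$ is empty, take $u=0$. Otherwise, by the choice of the
$\zeta_j$, there is an infinite set of indices along which the cluster points
of $\zeta_j$ are exactly the points of $K$, and $O_{\zeta_j}$ lies within
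distance $o(1)$ of $K$. Put $u_{h_j}=T^*v_j$ for these $j$, and $u_h=0$ for
all other $h$. By (a), $Pu=O(h^\infty)$.

If $\zeta\notin K$, choose a product neighborhood $U\times\Gamma$ of $\zeta$
whose closure misses $K$. By (b) and (c), for each large $j$ in our set,
either $v_j$ has no frequency in the cone over $\Gamma$, or
$\|v_j\|_{C^j(U)}\le h_j^{\,j}$. Hence $\zeta\notin\WFtwo^{\infty,0}(u)$.

If $\zeta\in K$, pass to a subsequence with $\zeta_j\to\zeta$. Let
$\phi(\theta)\psi(\xi)\in S^0$ be a product cutoff, equal to $1$ near $\zeta$
for small $\rho$. For large $j$ we have $\psi(D)v_j=v_j$ by (b). Up to an
error $O(h_j^\infty)$, the frequencies of $\phi v_j$ have size at least
$t_j/(2h_j)$. By (d), for finite $k>0$ and $l\le0$,
$$h_j^{-l}\|\phi v_j\|_{H^{k-l}}\ge c\,h_j^{-k}\,t_j^{\,k-l}\,h_j^{1/j}
\ge c\,h_j^{-k+(k-l+1)/j}\to\infty .$$
Thus $\zeta\in\WFtwo^{k,l}(u)$. As
$\WFtwo^{k,l}(u)\subset\WFtwo^{\infty,l}(u)\subset\WFtwo^{\infty,0}(u)$, the
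theorem follows.
\end{proof}

\section{Consequences for Lagrangian Regularity}
We return to the hypotheses \eqref{h1}--\eqref{h3}, and let $\pi$ denote
projection to $\lag$.

\begin{definition}
The \emph{Lagrangian singular support} of a quasimode is
$S(u)=\pi(\WFtwo^{\infty,0}(u))$. Its complement consists of the points of
$\lag$ near which $u$ is microlocally Lagrangian relative to $L^2$.
\end{definition}

\begin{corollary}\label{cor:lossless}
If $q=c+V\varphi$, then $S(u)$ is $G$-invariant and is a union of projections
of $\sH_2$-orbits in $\Sigma$. Suppose in addition that $n=2$, that $V$ has no
zeros, and that $\ang{p_2}$ has no zeros on $\Sigma$. Then a quasimode that is
Lagrangian relative to $L^2$ near one point of $\lag$ is Lagrangian relative
to $L^2$ near all of $\lag$.
\end{corollary}
\begin{remark}
For integrable systems the last statement is proved in \cite{VWe}, with
$h^{-\ep}L^2$ in the conclusion.
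\end{remark}
\begin{proof}
The first statement is Theorem~\ref{thm:main} with $k=\infty$ and $l=0$. In
the second, $\Sigma$ is a double cover of $\lag$. At a unit covector
$\xi\in\Sigma$ we have $\xi(\pi_*\sH_2)=2\ang{p_2}\ne0$ and $\xi(V)=0$. So
$\sH_1$ and $\sH_2$ span the tangent spaces of $\Sigma$. A closed invariant
set is then also open, and its projection is empty or all of $\lag$.
\end{proof}

\begin{corollary}
Let $q$ be any real function and $u$ a quasimode. The sets $S(u)$ and
$\WF_h(u)\cap\lag$ agree outside the critical set of $\ang q$. Each of them is
a union of projections of $\sH_2$-orbits and of maximal trajectories of
$\ang{p_2}+\ang q$ in $T^*\lag$, the zero section now being included.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:inv} in case C to $v=Tu$, with $s=\infty$. In the
rescaled calculus, boundedness in every $H^s$ means $O(h^\infty)$. Hence
$\pi(F^\infty_{\mathrm C}(v))=\WF_h(u)\cap\lag$, and this set contains $S(u)$.
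If $x\notin S(u)$, then near $x$ the section $v$ is $O(h^\infty)$ at
frequencies $ch^{-1/2}\le|\xi|\le\delta/h$, for some $\delta>0$ and every
$c>0$. So every point of $F^\infty_{\mathrm C}(v)$ off the zero section
projects into $S(u)$.

Now consider an orbit of $Y$ in $F^\infty_{\mathrm C}(v)$. Either it is a rest
point $(x,0)$ with $d\ang q(x)=0$, or it meets the zero section only at
isolated times. In the second case its projection lies in the closed set
$S(u)$. Both statements follow.
\end{proof}

\begin{corollary}\label{cor:char}
Let $p$ be integrable near an isoenergetically nondegenerate torus $\lag$,
with $n\ge2$. A closed subset of $\lag$ equals $S(u)$, for a quasimode of some
operator with principal symbol $p$ near $\lag$ and with $q$ constant, if and
only if it is a union of images in $\TT^n$ of affine two-planes parallel to
$\omega$.
\end{corollary}
\begin{proof}
By nondegeneracy, the two-planes containing $\omega$ are exactly the spaces
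$\RR\omega+\RR Q\xi$ with $\xi\in\omega^\perp\setminus0$. Necessity therefore
follows from Corollary~\ref{cor:lossless}. For sufficiency, apply
Theorem~\ref{thm:converse} to the closure of the union of all the sets
$O_\zeta$ that project into the given set.
\end{proof}

\begin{remark}
If $n\ge3$ and $m\cdot\omega=0$ with $m\in\ZZ^n\setminus0$, then the proper
subset $\{m\cdot\theta=0\}$ of $\lag$ is such a union. The quasimode given by
Theorem~\ref{thm:converse} satisfies $Pu=O(h^\infty)$ and is Lagrangian
relative to $L^2$ off this subset. On the subset it is not Lagrangian relative
to any $h^{-N}L^2$. So \cite[Corollary~6.2]{VW} fails, for suitable lower
order terms, at every resonant nondegenerate torus with $n\ge3$.
\end{remark}

\end{document}
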